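\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mb}{\overline{\mathcal{M}}_{0,0}}
\newcommand{\Hh}{H_{\sigma_{1,1}}}
\newcommand{\HH}{H_{\sigma_{2}}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\SL}{\mathrm{SL}_2}

\begin{document}

\title[Stable base loci in arbitrary degree]{Stable Base Loci on Kontsevich
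Spaces of Grassmannians in Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Coskun computed the stable base locus decomposition of
$\Mb(G(k,n),d)$ for $d=2,3$. For every degree $d\geq 2$, we determine the
stable base locus of each divisor in a full-dimensional region of the
effective cone, and we prove finite generation on this region. The region
contains the whole effective cone when $d\leq 3$. For $d\leq 6$ and $k,n-k>d$,
we also determine the divisorial base locus of every effective divisor, and
hence the movable cone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first step in Mori's program for a moduli space is to divide its effective
cone according to stable base loci. Chen and Coskun \cite{CC} did this for the
Kontsevich spaces $\Mb(G(k,n),d)$ of degrees two and three. They found $8$
chambers for conics, $22$ for cubics when $k,n-k\geq 3$, and $15$ for cubics
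in $G(2,n)$ with $n\geq 5$. In this paper, we show that these three lists are
instances of one formula, which holds in every degree and for all
$2\leq k\leq n-2$.
\smallskip

The effective cone lies in a simplicial cone spanned by two determinantal
classes $\Theta,\Theta'$ and the boundary divisors $\Delta_l$,
$1\leq l\leq d/2$. Subdivide this cone at the interior class
$L=\frac12(\Theta+\Theta'+\sum l\Delta_l)$. Our region $\cK$ is the union of
three of the resulting $\lfloor d/2\rfloor+2$ cones, those that omit $\Theta$,
$\Theta'$ or $\Delta_1$. A class in $\cK$ is the sum of a fixed boundary
divisor and a class $x\Theta+x'\Theta'+pL$. Theorem \ref{main} says that a
stable map avoids the stable base locus of the latter class exactly when its
tails $T$ satisfy a non-degeneracy condition and
$$p\geq x(a-1)+x'(a'-1),\qquad (d-2\deg T)\,p\geq xw_T+x'w'_T .$$
The integers $a,a',w_T,w'_T$ are read off from splitting types of the two
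tautological bundles. For $d\leq 3$ this gives the decompositions of
\cite{CC}, together with the case of cubics in $G(2,4)$. For $k,n-k\geq d$ the
number of chambers in $\cK$ is at least a constant times $d^4$. Theorem
\ref{sections} shows that the corresponding birational models exist.
\smallskip

For $d\geq 4$ we do not obtain the decomposition of the whole effective cone.
The ample cone lies outside $\cK$, and a complete answer for all $d$ would
include the nef cone of $\overline{M}_{0,d}/\mathfrak{S}_d$ (see \cite{CS}).
We do have a result in codimension one on the whole cone. For $k,n-k\geq d$
and any effective class, Theorem \ref{divisorial} bounds the multiplicity of
$\Delta_e$ in the fixed part, and computes it when $d-2e\leq 4$. For
$d\leq 6$ this covers every boundary divisor.
\smallskip

Since \cite{CC}, Chung and Moon \cite{CM} have described all the birational
models for conics in Grassmannians of lines. In degree four, Chen and Coskun
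\cite{CC2} bounded the movable cone of $\Mb(\PP^4,4)$, and Massarenti
\cite{Mas} proved that $\Mb(\PP^r,4)$ is a Mori dream space. The closest
results in arbitrary degree concern parameterized curves, compactified by a
Quot scheme of Picard rank two. Its nef cone, effective cone, stable base loci
and birational models were found by Str{\o}mme \cite{St}, Jow \cite{Jow},
Venkatram \cite{Ve} and Ito \cite{Ito}, respectively.
\smallskip

Our argument uses the Quot schemes of both tautological bundles at once. We
show that their determinantal sections generate the relevant section ring up
to a finite extension. The base loci then follow from the Hilbert--Mumford
criterion for $\SL$. The use of sheaf maps that need not be injective comes
from Ito's models \cite{Ito}. The passage from parameterized to
unparameterized maps by an $\SL$-quotient follows Parker \cite{Pa} and Kiem
and Moon \cite{KM}. The elementary modifications in Proposition \ref{finite}
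are modeled on those of Langton \cite{La}.
\smallskip

In \S\ref{prelim}, we introduce the divisor classes and the graph space. In
\S\ref{ring}, we study their sections. In \S\ref{alldegrees}, we determine the
stable base loci on $\cK$. In \S\ref{codimone}, we treat divisorial base loci
on the whole effective cone.

\section{Divisor classes and background}\label{prelim}

This section collects the divisor classes we need and relates their sections
to invariants of $\SL$.

\begin{notation}
We work over $\mathbb{C}$. Fix $d,k,m\geq 2$ and a vector space $V$ of
dimension $n=k+m$. On $G(k,n)$, let $S\subset V\otimes\OO$ be the tautological
subbundle and let $S'\subset V^*\otimes\OO$ be its annihilator. For an object
constructed from $(S,V,k)$, a prime denotes the same construction applied to
$(S',V^*,m)$. We also write $S,S'$ for their pull-backs to curves and to
universal curves $\pi$. Put $W_j=H^0(\PP^1,\OO(j))$.

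Let $X=\Mb(G(k,n),d)$, and let $\Delta_l=\Delta_{l,d-l}$, $1\leq l\leq d/2$,
be its boundary divisors. Divisor classes have rational coefficients. The
stable base locus of $D$ is $\BB(D)$; it equals $X$ if no multiple of $D$ is
effective.
\end{notation}

We use the following classes on $X$.
\smallskip

\noindent$\bullet$ $\Hh=\pi_*\sigma_{1,1}$ and $\HH=\pi_*\sigma_2$, the
incidence classes of the two Schubert cycles of codimension two.
\smallskip

\noindent$\bullet$ $\Theta=(\det R\pi_*S)^{-1}$ and
$\Theta'=(\det R\pi_*S')^{-1}$.
\smallskip

\noindent$\bullet$ $L=\frac12\big(\Theta+\Theta'+\sum_l l\Delta_l\big)$.
\smallskip

The graph space is $\tX=\Mb(\PP^1\times G(k,n),(1,d))$. Like $X$, it is a
smooth, proper, irreducible stack (\cite{FP}, \cite{KP}). Its dimension is
$N=nd+km$. The domain $C$ of a point of $\tX$ has a map $\rho:C\to\PP^1$ that
is an isomorphism on one component $C_0$. The connected components of
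$\overline{C\setminus C_0}$ are the \emph{tails}. The maps without tails form
the open set $M=\operatorname{Mor}_d(\PP^1,G(k,n))$. For $1\leq l\leq d$, let
$\tD_l$ be the divisor whose general point has a single tail, of degree $l$.
There is a morphism \cite{Gi}
$$\psi:\tX\to\PP(\wedge^kV\otimes W_d),$$
which takes the Pl\"ucker vector of the map on $C_0$ and gives it a zero of
order $\deg T$ at the point $\rho(T)$, for each tail $T$.

Let $\tX^{ss}$ be the open set where all tails have degree at most $d/2$, and
let $\phi:\tX^{ss}\to X$ forget the parameterization. A component $C_0$ of the
domain of $f\in X$ is \emph{central} if the tails it determines have degree at
most $d/2$. A central component exists: direct each edge of the dual tree
toward the side of degree greater than $d/2$, when there is one, and take a
vertex with no outgoing edge. Hence $\phi$ is surjective.

The group $\SL$ acts on $\tX$. It has no non-constant invertible functions, so
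isomorphisms between $\SL$-linearized line bundles are automatically
equivariant.

\begin{lemma}\label{descent}
\begin{enumerate}
\item For a line bundle $D$ on $X$, we have
$H^0(X,D)=H^0(\tX^{ss},\phi^*D)^{\SL}$.
\item The pull-backs of $\Theta,\Theta',\Delta_l,L$ under $\phi$ are
$(\det R\pi_*S)^{-1}$, $(\det R\pi_*S')^{-1}$, $\tD_l$ and $\psi^*\OO(1)$.
\item We have
$$\Theta=\frac1{2d}\Big((d+1)\Hh-(d-1)\HH-\sum_l l(d-l)\Delta_l\Big),$$
and $\Theta'$ is obtained by exchanging $\Hh$ and $\HH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over the maps with smooth domain, $\phi$ is a $\mathrm{PGL}_2$-torsor. Thus an
invariant section descends to a rational section $\sigma$ of $D$. At a general
point of a polar divisor, $1/\sigma$ would be regular and zero. This is
impossible, because $\phi$ is surjective and $\phi^*\sigma$ is regular. This
proves (1), and shows that $\phi^*$ is injective on divisor classes.

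Stabilization contracts only components on which $S$ and $S'$ are trivial, and
it contracts nothing at a general point of $\tD_l$ for $l\leq d/2$. This gives
the first three assertions of (2). Outside codimension two, the universal
curve over $\tX$ is the blow-up of $\PP^1\times\tX$ along a section over each
$\tD_l$. Let $E_l$ be the exceptional divisors, let $h$ be the point class of
$\PP^1$, and put $\lambda=\psi^*\OO(1)$. Then $\sigma_1=dh+\lambda-\sum lE_l$
and $\omega_\pi=-2h+\sum E_l$. Since
$\operatorname{ch}_2S=\frac12(\sigma_2-\sigma_{1,1})=-\operatorname{ch}_2S'$,
Grothendieck--Riemann--Roch gives
$$\Theta-\Theta'=\Hh-\HH,\qquad
\Theta+\Theta'=-\pi_*(\sigma_1\omega_\pi)=2\lambda-\sum l\tD_l .$$
Moreover $\Hh+\HH=\pi_*\sigma_1^2=2d\lambda-\sum l^2\tD_l$. The remaining
assertions follow.
\end{proof}

From now on, $\Theta,\Theta',L$ also denote the line bundles on $\tX$ that
appear in (2). We will use two known facts.

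\begin{theorem}\label{known}
\begin{enumerate}
\item \textup{(Oprea \cite{Op})} The classes $\Hh,\HH,\Delta_l$ form a basis
of $\operatorname{Pic}(X)\otimes\mathbb{Q}$.
\item \textup{(Coskun--Starr \cite{CS})} The effective cone of $X$ is
contained in the cone spanned by $\Theta,\Theta'$ and the $\Delta_l$, with
equality when $k,m\geq d$.
\end{enumerate}
\end{theorem}

When $k,m\geq d$, the classes $\Theta$ and $\Theta'$ are the classes $D_{unb}$
and $D_{deg}$ of \cite{CS} and \cite{CC}. The inclusion for smaller $k,m$
follows from duality and the fact that the effective cone grows with $m$
\cite{CS}.

\begin{definition}\label{region}
Let $\cK$ be the set of classes
$$D=x\Theta+x'\Theta'+pL+\sum_l n_l\Delta_l$$
with $x,x',p,n_l\geq 0$ and $xx'n_1=0$. Write $D_0=x\Theta+x'\Theta'+pL$.
\end{definition}

A non-negative combination $\xi\Theta+\xi'\Theta'+\sum c_l\Delta_l$ lies in
$\cK$ if and only if $c_l\geq l\min(\xi,\xi',c_1)$ for all $l$, and then
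$p=2\min(\xi,\xi',c_1)$. In particular, $\cK$ contains the effective cone when
$d\leq 3$.

\section{The ring of sections}\label{ring}

In this section, we describe all sections of the classes in $\cK$, up to
integral dependence. We start with the basic sections.
\smallskip

\noindent{\bf The class $L$.} Let $U$ be the space of sections of $L$ on $\tX$
given by the coordinates of $\psi$. It has no base points.
\smallskip

\noindent{\bf The classes $\Theta+jL$.} Consider a family $\pi$ of genus zero
curves with a degree one map $\rho$ to $\PP^1$, a vector bundle $E$ of rank
$k$ and degree $-d$ on the fibers, and a map $i:E\to V\otimes\OO$. Let
$j\geq0$ and $E(j)=E\otimes\rho^*\OO(j)$. Locally on the base, represent
$R\pi_*E(j)$ by a complex of free modules $K^0\to K^1$, and represent $i$ by a
map $K^0\to V\otimes W_j$. For each quotient $F$ of $V\otimes W_j$ of
dimension $k(j+1)-d$, the determinant of $K^0\to K^1\oplus F$ is a section of
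$(\det R\pi_*E(j))^{-1}$. Let $U_j$ be the span of these sections. They
commute with base change. Some section in $U_j$ is non-zero at a given point
if and only if, on that fiber,
\begin{equation}\label{star}
H^1(E(j))=0\quad\text{and}\quad H^0(E(j))\to V\otimes W_j\ \text{ is injective.}
\end{equation}
At such a point, $U_j$ gives the Pl\"ucker coordinates of the subspace
$H^0(E(j))$.

Take $E=S$ over $\tX$. Outside the codimension two locus where a tail is
attached at $\infty\in\PP^1$, we have $L=\det S^*|_\infty$. The sequences
$0\to S(j-1)\to S(j)\to S|_\infty\to0$ then show that $U_j$ consists of
sections of $\Theta+jL$. In the same way, we get spaces $U'_j$ of sections of
$\Theta'+jL$.

\begin{definition}
Let $X_1\subset\tX^{ss}$ be the smooth variety of maps that have no tail, or a
single tail of degree one. Let
$$\cR=\bigoplus_{x,x',p\geq0}H^0(X_1,x\Theta+x'\Theta'+pL),$$
and let $\cA\subset\cR$ be the subalgebra generated by $U$, $U_j$ and $U'_j$
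for $0\leq j\leq d-1$.
\end{definition}

To compare $\cR$ with $\cA$, we enlarge $X_1$. Fix an identification
$\wedge^kV=\wedge^mV^*$ given by a volume form. Let $\cZ$ be the algebraic
stack, of finite type, that parameterizes the following data:
\begin{enumerate}
\item vector bundles $E,E'$ on $\PP^1$ of ranks $k,m$ and degree $-d$, with no
summand of positive degree;
\item maps $i:E\to V\otimes\OO$ and $i':E'\to V^*\otimes\OO$ whose images
annihilate each other;
\item an isomorphism $\epsilon:\det E\to\det E'$ such that
$\wedge^ki=\wedge^mi'\circ\epsilon$.
\end{enumerate}
The open substack where $\wedge^ki$ has no zeros is $M$. The line bundles
$\Theta$, $\Theta'$ and $L=\det E^*|_\infty\cong\det E'^*|_\infty$ extend to
$\cZ$, as do the sections $U,U_j,U'_j$. Here $U$ is given by the coefficients
of $\wedge^ki$. Let $\cY$ be the normalization of the closure of $M$ in $\cZ$.

\begin{lemma}\label{codim}
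The variety $X_1$ is an open substack of $\cY$ whose complement has
codimension at least two. Consequently, every element of $\cR$ extends to
$\cY$.
\end{lemma}

\begin{proof}
Let $\cZ_1\subset\cZ$ be the open substack where $\wedge^ki$ has at most one
zero, counted with multiplicity. There $i$ and $i'$ are injective and
determine $\epsilon$, so $\cZ_1$ is a locally closed subscheme of a product of
two Quot schemes. Since $S$ and $S'$ have no first cohomology on a line, the
sheaves $\rho_*S$ and $\rho_*S'$ are flat over $X_1$ and commute with base
change. They define a morphism $X_1\to\cZ_1$ compatible with our line bundles
and sections.

A line in $G(k,n)$ through a point $\Lambda$ amounts to a hyperplane in
$\Lambda$ together with a hyperplane in $\Lambda^\perp$. Hence $X_1\to\cZ_1$
is bijective. It is proper, because $X_1$ is proper over the open set of forms
with at most one zero in $\PP(\wedge^kV\otimes W_d)$. It is an isomorphism
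over $M$. Therefore $X_1$ is the preimage of $\cZ_1$ in $\cY$, and it suffices
to prove that $\dim(\cZ\setminus\cZ_1)\leq N-2$.

Suppose first that $\wedge^ki$ is non-zero and has $s\geq2$ zeros. The
saturations of $E$ and $E'$ come from a map of degree $d-s$, which depends on
$N-ns$ parameters. The zero divisor depends on $s$ parameters. Once it is
fixed, the subsheaves $E$ and $E'$ of the saturations depend on at most
$s(k-1)$ and $s(m-1)$ parameters, by the Hermite normal form. The total is
$N-s$.

Now suppose that $\wedge^ki=0$. Then $i$ and $i'$ have kernels $A,A'$ of ranks
$\alpha,\alpha'\geq1$ and degrees $-u,-u'\leq0$. Let $I,I'$ be their images,
and let $s,s'$ be the colengths of $I,I'$ in their saturations. The
saturations define a map from $\PP^1$ to the flag variety
$F(k-\alpha,k+\alpha';n)$. This variety has dimension
$$g=km+k\alpha+m\alpha'-\alpha^2-\alpha\alpha'-\alpha'^2,$$
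and the space of such maps has dimension
$$g+(k+\alpha')(d-u-s)+(m+\alpha)(d-u'-s').$$
The subsheaves $I,I'$ contribute $s(k-\alpha)+s'(m-\alpha')$. The stack of
bundles $E$ with a surjection onto a fixed $I$ has dimension
$$-\chi(A,A)-\chi(I,A)=-\chi(E,A)=ku-\alpha(k+d).$$
Similarly, $E'$ contributes $mu'-\alpha'(m+d)$. Finally, $\epsilon$
contributes $1$. The sum is
$$N+1-\alpha^2-\alpha\alpha'-\alpha'^2-\alpha'u-\alpha u'
-(\alpha+\alpha')(s+s'),$$
which is at most $N-2$.
\end{proof}

\begin{proposition}\label{finite}
The ring $\cR$ is a finite $\cA$-module. In particular, every element of $\cR$
extends to a section on $\tX$.
\end{proposition}

\begin{proof}
Let $K$ be the function field of the $\mathbb{G}_m^3$-torsor of
trivializations of $\Theta,\Theta',L$ over $M$. Then $\cR\subset K$. The
integral closure of $\cA$ in $K$ is finite over $\cA$. It is the intersection
of the discrete valuation rings with fraction field $K$ that contain $\cA$.
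Let $O$ be such a ring, with uniformizer $t$. We must show that
$\cR\subset O$.

The generic point of the torsor is a $K$-point of $M$ at which the fibers of
$\Theta,\Theta',L$ are identified with $K$. Any extension $(E,i)$ of
$S\to V\otimes\OO$ to $\PP^1_O$ determines lattices $\Theta_O,L_O\subset K$.
Begin with the extension given by the properness of the Quot scheme. The map
$i$ is injective on the closed fiber, so $U$ generates $L_O$. Since
$U\subset O$, we have $L_O=t^rO$ with $r\geq0$. The closed fiber
$\overline E$ has the following property.
\begin{quote}
$(\dagger)$ It has no summand of positive degree, and \eqref{star} holds for
$j=a-1$, where $-a$ is the least degree of a summand.
\end{quote}

Given an extension with property $(\dagger)$, write
$\overline E=F\oplus\OO(-a)$ and let $E_1$ be the kernel of
$E\to\overline E\to\OO(-a)$. This is a vector bundle with
$\det E_1=t\det E$, so its lattice in $L$ is $t^{-1}L_O$. Its closed fiber is
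an extension
$$0\to\OO(-a)\to\overline E_1\to F\to0,$$
and it maps to $V\otimes\OO$ through $F\subset\overline E$. Thus all summands
of $\overline E_1$ have degree between $-a$ and $0$. Moreover,
$H^0(\overline E_1(a-1))=H^0(F(a-1))$ injects into $V\otimes W_{a-1}$.
Multiplying by a linear form, we get injectivity in all lower degrees as well.
Hence $E_1$ has property $(\dagger)$.

After $r$ such modifications we have $L_O=O$. By $(\dagger)$, some $U_j$ with
$0\leq j\leq d-1$ generates $\Theta_OL_O^j=\Theta_O$. Since $U_j\subset O$, we
conclude that $\Theta_O\subset O$. In the same way, we find $(E',i')$ with
$L_O=O$ and $\Theta'_O\subset O$. The two lattices in $L$ agree, so $\epsilon$
extends to an isomorphism over $O$. We obtain an $O$-point of $\cZ$ with
generic point in $M$, and it lifts to $\cY$. By Lemma \ref{codim}, an element
of $\cR$ of degree $(x,x',p)$ lies in
$\Theta_O^x(\Theta'_O)^{x'}L_O^p\subset O$.

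The last assertion follows because the generators of $\cA$ are regular on the
smooth stack $\tX$.
\end{proof}

\begin{theorem}\label{sections}
The ring $\cR^{\SL}$ is finitely generated. If $D\in\cK$ has sufficiently
divisible coefficients, then
$$H^0(X,D)=H^0(X,D_0)=\cR^{\SL}_{(x,x',p)} .$$
\end{theorem}

\begin{proof}
Finite generation follows from Proposition \ref{finite}, since $\SL$ is
reductive. An invariant element of $\cR$ extends to $\tX$ and descends to $X$
by Lemma \ref{descent}. This gives the second equality.

For the first, we must show that the pull-back to $M$ of a section of $D$
extends to a section of $D_0$ on $X_1$. If $n_1=0$, this holds because $X_1$
is disjoint from $\tD_l$ for $l\geq2$. Otherwise, we may assume by duality
that $x'=0$. The Quot scheme of subsheaves $E\subset V\otimes\OO$ of rank $k$
and degree $-d$ is smooth and irreducible \cite{St}. The subsheaves of
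colength $s\geq 1$ in their saturation form a locus of dimension
$N-ns+ks\leq N-2$. Hence our section of $x\Theta+pL$ extends from $M$ to the
Quot scheme, and we pull it back to $X_1$.
\end{proof}

\section{Degree $d$ maps to Grassmannians}\label{alldegrees}

We now determine the stable base loci on $\cK$. Let $f\in X$. Choose a central
component $C_0$ and identify it with $\PP^1$. This gives a point
$\tilde f\in\tX^{ss}$ over $f$.

\begin{definition}\label{invariants}
A tail $T$ is \emph{$S$-regular} if $H^1(T,S)=0$. Equivalently, the
intersection $\Lambda_T\subset V$ of the $k$-planes parameterized by $T$ has
dimension $k-\deg T$.

Suppose that all tails are $S$-regular. Then $E_f=\rho_*S$ has degree $-d$. It
is the sheaf of sections of $S|_{C_0}$ whose value at the attaching point of
each tail $T$ lies in $\Lambda_T$. Let $E_{f,T}\supset E_f$ be the sheaf
obtained by dropping the condition at one tail $T$. If
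$E_f\cong\bigoplus\OO(-a_i)$ and $E_{f,T}\cong\bigoplus\OO(-b_i)$, set
$$a(f)=\max_i a_i,\qquad w_T(f)=\sum_i b_i(b_i-1).$$
Define $S'$-regularity, $a'(f)$ and $w'_T(f)$ in the same way using $S'$.
\end{definition}

\begin{example}
If the domain is smooth, there are no tails, and $a(f)$ and $a'(f)$ are the
largest degrees of a summand of $f^*S^*$ and of the pull-back of the
tautological quotient bundle. A tail of degree one is always regular.
\end{example}

We recall the Hilbert--Mumford criterion \cite[Theorem 2.1]{GIT} in the form
we need. Let $P$ be a vector space with trivial $\SL$-action, let
$H\subset P\otimes W_j$ be a subspace, and let $z\in\PP^1$. Let
$H(-sz)\subset H$ consist of the forms that vanish to order at least $s$ at
$z$, and put
$$\mu_z(H)=j\dim H-2\sum_{s\geq1}\dim H(-sz).$$
A point $(H_1,\dots,H_r)$ in a product of Grassmannians of such subspaces is
semistable for $\OO(e_1,\dots,e_r)$, with $e_i>0$, if and only if
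$\sum e_i\mu_z(H_i)\geq0$ for all $z$.

\begin{lemma}\label{weights}
Some section in $U_j$ is non-zero at $\tilde f$ if and only if all tails are
$S$-regular and $j\geq a(f)-1$. In this case, let $H_j=H^0(E_f(j))\subset
V\otimes W_j$. Then
$$\mu_z(H_j)=j(d-2l_z)-w_z .$$
Here $(l_z,w_z)=(\deg T,w_T(f))$ if a tail $T$ is attached at $z$, and
$(l_z,w_z)=(0,\sum a_i(a_i-1))$ otherwise. Moreover, for any $f$, we have
$\mu_z(\psi(\tilde f))=d-2l_z$.
\end{lemma}

\begin{proof}
Since $S$ is a subbundle of $V\otimes\OO$, condition \eqref{star} reduces to
$H^1(C,S(j))=0$. The sheaf $R^1\rho_*S$ is supported at the attaching points,
with stalks $H^1(T,S)$. The first assertion now follows from the Leray
spectral sequence.

Let $F\cong\bigoplus\OO(-b_i)$ be $E_{f,T}$ if $T$ is attached at $z$, and
$E_f$ otherwise. Then $\sum b_i=d-l_z$. Also $b_i\leq j+1$, because $F/E_f$ is
torsion and so $H^1(F(j))=0$. Near $z$, the sheaf $F$ is a subbundle of
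$V\otimes\OO$, and $F(-z)\subset E_f$. Hence $H_j(-sz)\cong H^0(F(j-s))$ for
$s\geq1$. It follows that
\begin{align*}
\mu_z(H_j)&=j\big(k(j+1)-d\big)-\sum_i(j-b_i)(j-b_i+1)\\
&=j(d-2l_z)-\sum_ib_i(b_i-1).
\end{align*}
Finally, the form $\psi(\tilde f)$ vanishes to order exactly $l_z$ at $z$.
\end{proof}

\begin{theorem}\label{main}
Let $d\geq2$ and $2\leq k\leq n-2$. Let $D=D_0+\sum n_l\Delta_l\in\cK$, with
$D_0=x\Theta+x'\Theta'+pL$ as in Definition \ref{region}. Then
$$\BB(D)=\BB(D_0)\cup\bigcup_{n_l>0}\Delta_l .$$
A stable map $f$, with any choice of central component, lies outside
$\BB(D_0)$ if and only if the following conditions hold.
\begin{enumerate}
\item If $x>0$, every tail is $S$-regular. If $x'>0$, every tail is
$S'$-regular.
\item $p\geq x\big(a(f)-1\big)+x'\big(a'(f)-1\big)$.
\item For every tail $T$, we have $(d-2\deg T)\,p\geq x\,w_T(f)+x'\,w'_T(f)$.
\end{enumerate}
In $(2)$ and $(3)$, a term with coefficient $x=0$ or $x'=0$ is omitted.
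\end{theorem}

\begin{proof}
The formula for $\BB(D)$ follows from Theorem \ref{sections}. By the same
theorem, $f\notin\BB(D_0)$ if and only if, for some $r>0$, there is an
invariant $\sigma\in\cR$ of degree $r(x,x',p)$ with $\sigma(\tilde f)\neq0$.

Suppose that $\sigma$ exists. By Proposition \ref{finite}, it satisfies a
homogeneous monic equation over $\cA$. Applying the Reynolds operator, we may
assume that the coefficients are invariant. Some coefficient other than the
leading one is non-zero at $\tilde f$. Thus, after changing $r$, we may assume
that $\sigma\in\cA$. The part of $\cA$ of degree $r(x,x',p)$ is a quotient of
the direct sum of the representations
\begin{equation}\label{summand}
\operatorname{Sym}^eU\otimes\bigotimes_j
\big(\operatorname{Sym}^{e_j}U_j\otimes\operatorname{Sym}^{e'_j}U'_j\big)
\end{equation}
with $\sum e_j=rx$, $\sum e'_j=rx'$ and $e+\sum j(e_j+e'_j)=rp$. By complete
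reducibility, one of these contains an invariant that is non-zero at
$\tilde f$.

No space $U_j$ or $U'_j$ that occurs in this representation can vanish at
$\tilde f$. Lemma \ref{weights} therefore gives (1). It also shows that
$j\geq a(f)-1$ whenever $e_j>0$, and that $j\geq a'(f)-1$ whenever $e'_j>0$.
Since $e\geq0$, we get (2). Furthermore, the tuple formed by
$\psi(\tilde f)$ and the occurring $H_j,H'_j$ is semistable for the weights
$e,e_j,e'_j$. By Lemma \ref{weights}, its Hilbert--Mumford weight at $z$ is
\begin{equation}\label{total}
r\big((d-2l_z)p-xw_z-x'w'_z\big).
\end{equation}
This expression does not depend on which representation \eqref{summand} we
chose. Its non-negativity at the attaching points is (3).

Conversely, assume (1)--(3) and take $r$ sufficiently divisible. Choose
$e_{a(f)-1}=rx$ and $e'_{a'(f)-1}=rx'$, and let all other $e_j,e'_j$ be zero.
Then $e\geq0$ by (2), and the spaces that occur do not vanish at $\tilde f$ by
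(1). At an attaching point, \eqref{total} is non-negative by (3). At any other
point, $w_z\leq d(a(f)-1)$ and $w'_z\leq d(a'(f)-1)$, so \eqref{total} is
non-negative by (2). The tuple is therefore semistable, and this gives the
required invariant.
\end{proof}

\begin{corollary}\label{chambers}
\begin{enumerate}
\item The stable base locus decomposition of $\cK$ is finite and is cut out by
rational hyperplanes.
\item A class in $\cK$ has an effective multiple if and only if
$$p\geq x\big(\lceil d/k\rceil-1\big)+x'\big(\lceil d/m\rceil-1\big).$$
\item If $k,m\geq d$, then $p=ix+jx'$ is a wall for all $0\leq i,j\leq d-1$
with $(i,j)\neq(0,0)$. The number of chambers is at least $cd^4$, for an
absolute constant $c>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The invariants in Theorem \ref{main} take finitely many values, which gives
(1). For (2), apply the theorem to a general map, on which $S$ and $S'$ are
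balanced.

For (3), consider the map whose value at $z$ is the graph of the matrix
$\sum_{s=1}^d u_s\otimes v_s/(z-z_s)$. Here the $z_s$ are distinct,
$u_s\in\mathbb{C}^m$ and $v_s\in(\mathbb{C}^k)^*$. Its bundle $S$ is the
subsheaf of $\OO^k$ cut out by the conditions $v_s=0$ at $z_s$, and $S'$ is
described in the same way by the $u_s$. Take $v_1=\dots=v_{i+1}$ and
$u_1=\dots=u_{j+1}$, with no other linear relations. Then
$(a,a')=(i+1,j+1)$; see \cite{Man} for a more general existence result.

Consequently, different cells of the arrangement $p=ix+jx'$ in the triangle
$x,x',p>0$ have different base loci. There are at least as many open cells as
interior vertices. The vertices correspond to lines of negative slope through
at least two points of the grid $\{0,\dots,d-1\}^2$. Each primitive direction
$(u,-v)$ with $d/4\leq u,v\leq d/2$ gives at least $d^2/16$ such lines. For
large $d$, the number of these directions is at least a constant times $d^2$.
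\end{proof}

\begin{example}
Let $d=3$ and $k,m\geq3$. Every tail is a line, so condition (1) of Theorem
\ref{main} is automatic. The loci $\mathcal{C}[\lambda^*]$ of \cite{CC} are
the closures of the loci of maps with smooth domain and the following
invariants.
$$\begin{array}{c|cccccccc}
\lambda&(3,2)&(2,2,1)&(2,2)&(3)&(1,1,1)&(2)&(1,1)&(1)\\ \hline
(a,a')&(2,1)&(1,2)&(2,2)&(3,1)&(1,3)&(3,2)&(2,3)&(3,3)
\end{array}$$
The loci $\mathcal{Q}((2)^*)\mathcal{L}$, $\mathcal{Q}((1,1)^*)\mathcal{L}$
and $\mathcal{Q}((1)^*)\mathcal{L}$ come from condition (3), with
$(w_T,w'_T)=(2,0)$, $(0,2)$ and $(2,2)$. The eight walls $p=ix+jx'$ cut the
cone on $\Theta,\Theta',L$ into $17$ chambers. There are five more in which
the boundary is fixed. These are the $22$ chambers of \cite{CC}.

In higher degree, condition (3) produces walls of its own. For $d=5$ and
$k,m\geq5$, take a cubic with $S=\OO(-3)\oplus\OO^{k-1}$ that is otherwise
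general, and attach a general conic. For $x,x'>0$, this map lies in $\BB(D_0)$
exactly when $p<6x$.
\end{example}

\begin{remark}
By Theorem \ref{sections}, the model of an effective class in $\cK$ is a GIT
quotient of the affine variety $\operatorname{Spec}\cR$ by
$\SL\times\mathbb{G}_m^3$. In particular, these models exist in every degree,
and for each $X$ there are only finitely many of them.
\end{remark}

\section{Divisorial base loci and maps of degree at most six}\label{codimone}

In this section, we assume that $k,m\geq d$. We consider an arbitrary
effective class
$$D=\xi\Theta+\xi'\Theta'+\sum_lc_l\Delta_l,\qquad \xi,\xi',c_l\geq0,$$
and we set $c_{d-l}=c_l$. We first find curves that cover the boundary
divisors, and then construct divisors that match them.

\begin{lemma}\label{curves}
The classes $\Theta$ and $\Theta'$ have effective representatives that contain
no boundary divisor. If $D$ has such a representative, then
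$c_1\leq\min(\xi,\xi')$, and $c_l/l$ is non-increasing for $1\leq l\leq d-1$.
\end{lemma}

\begin{proof}
Choose a subspace $V_0\oplus V_1\oplus\dots\oplus V_d\subset V$, with
$\dim V_0=k-d$ and $\dim V_i=2$ for $i\geq1$. Embed
$(\PP^1)^d=\prod\PP V_i$ in $G(k,n)$ by
$(\ell_i)\mapsto V_0\oplus\bigoplus\ell_i$. We claim that a general point of
$\Delta_{e,d-e}$ is a $\mathrm{GL}(V)$-translate of the union of a diagonal in
the first $e$ factors and a diagonal in the last $d-e$ factors.

Indeed, let $\Lambda$ be the image of the node. For $s=1,2$, the bundle $S$ is
balanced on the $s$-th component. That component therefore parameterizes the
planes $A_s+\{v+z\varphi_s(v):v\in\Lambda_s\}$, where
$\Lambda=A_s\oplus\Lambda_s$, the complement $\Lambda_s$ may be chosen freely,
and $\varphi_s:\Lambda_s\to V$ is linear. By generality, $A_1+A_2=\Lambda$, so
we can take $\Lambda_1\subset A_2$ and $\Lambda_2\subset A_1$. Also by
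generality, $\Lambda+\varphi_1\Lambda_1+\varphi_2\Lambda_2$ has dimension
$k+d$. Put $V_0=A_1\cap A_2$ and $V_i=\langle v_i,\varphi_s(v_i)\rangle$,
where $v_i$ runs over bases of the $\Lambda_s$. This proves the claim.

On a curve of degree $(1,\dots,1)$ in $(\PP^1)^d$, we have $H^0(S)=V_0$ and
$H^1(S)=0$, and similarly for $S'$. Hence the invariant sections $U_0$ and
$U'_0$ do not vanish identically on any boundary divisor. Moreover, $\Theta$
and $\Theta'$ have degree zero on any family of such curves.

Let $2\leq e\leq d-1$. Take points $p_1,\dots,p_e$ on a line
$\ell\subset\PP^2$ and a point $o\notin\ell$, and blow up these $e+1$ points.
The lines through $o$ form a family of curves, which maps to $(\PP^1)^e$ by
projection from the $p_i$. The proper transform of $\ell$ is a contracted
section of self-intersection $1-e$. Along this section, attach a fixed
diagonal in the other $d-e$ factors. In each of the $e$ fibers $\overline{op_i}$,
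a component of degree $e-1$ splits off. The resulting curve
$B\subset\Delta_{e,d-e}$ has
$$D\cdot B=e\,c_{e-1}-(e-1)\,c_e .$$
Its translates cover a dense subset of $\Delta_{e,d-e}$, so $D\cdot B\geq0$.

Finally, as in \cite{CC}, attach a fixed curve of degree $d-1$ at the base
point of a pencil of lines in a plane of $G(k,n)$. The two kinds of planes
give curves that cover $\Delta_1$. They have degree $-1$ on $\Delta_1$ and
degree zero on the other boundary divisors. Their degrees on $(\Hh,\HH)$ are
$(1,0)$ and $(0,1)$. By Lemma \ref{descent}, the degrees of $D$ on them are
$\xi-c_1$ and $\xi'-c_1$.
\end{proof}

\noindent{\bf The classes $Z_e$.} For $1\leq e\leq d/2$, let
\begin{align*}
Z_e&=2(d-e)L-d\sum_{e<l\leq d/2}(l-e)\Delta_l\\
&=(d-e)(\Theta+\Theta')+\sum_l\min\big(l(d-e),e(d-l)\big)\Delta_l .
\end{align*}

\begin{lemma}\label{residues}
If $d-2e\leq4$, then $\Delta_e\not\subset\BB(Z_e)$.
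\end{lemma}

\begin{proof}
If $d-2e\leq1$, then $Z_e$ is a multiple of $L$, and $\BB(L)$ is empty by
Theorem \ref{main}. For $d-2e=2,3,4$, put $(\nu,\delta)=(1,1),(2,3),(1,2)$,
respectively. In each case,
$$2\delta=\nu(d-2e)\quad\text{and}\quad 1\leq\delta\leq\nu+1 .$$

Split $V=\mathbb{C}^k\oplus\mathbb{C}^m$. A general $f\in M$ is the graph of
an $m\times k$ matrix $F(z)$ of rational functions. Its poles are the zeros of
a Pl\"ucker coordinate $q(z)=q_0\prod_{i=1}^d(z-z_i)$, and $q_0$ is a section
of $L$. The residue $r_i$ of $F$ at $z_i$ has rank at most one. For a set $J$
of $d-e$ indices, let $R_J$ be the upper left $(d-e)\times(d-e)$ minor of
$\sum_{j\in J}r_j$. Because of the rank condition, $R_J$ is the value of a
multilinear form in the matrices $r_j$, $j\in J$, namely the mixed
discriminant. Define a rational section of $\nu(d-e)L$ by
$$\Phi=q_0^{\nu(d-e)}\sum_{|J|=d-e}R_J^\delta
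\prod_{i\notin J,\ j\in J}(z_i-z_j)^\nu .$$

\noindent$\bullet$ \emph{Invariance.} Let $\gamma\in\SL$, and let $\kappa_i$
be the value at $z_i$ of the denominator of the M\"obius transformation
$\gamma$. Then $\gamma$ multiplies $q_0$ by $\prod\kappa_i$, multiplies $r_i$
by $\kappa_i^{-2}$, and multiplies $z_i-z_j$ by $(\kappa_i\kappa_j)^{-1}$.
Since $2\delta+\nu e=\nu(d-e)$, every term of $\Phi$ is invariant.
\smallskip

\noindent$\bullet$ \emph{Regularity.} The section $\Phi$ is regular where $q$
has distinct roots. For $q\neq0$ fixed up to scalar, $f$ is determined by a
subsheaf $S\subset\OO^k$ with determinant $q$ and a map $S\to\OO^m$. These
depend on at most $d(k-1)+m(k+d)=N-d$ parameters. Hence the maps for which $q$
has at most $d-2$ distinct roots have codimension at least two. The same holds
for the maps with $q=0$, since they form a proper closed subset of the
irreducible divisor $q(0)=0$.

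It thus suffices to show that $\Phi$ is bounded near a map with $z_1=z_2$
whose other roots are simple. By invariance, we may assume that all roots are
finite. Near the double root, write $F=G(z)/((z-z_1)(z-z_2))$, with $G$
holomorphic in $z$ and $f$. Then $r_1=G(z_1)/(z_1-z_2)$ and
$r_2=G(z_2)/(z_2-z_1)$, so $r_1+r_2$ is bounded. The terms for which $J$
contains both or neither of $1,2$ are therefore bounded. The other terms come
in pairs exchanged by the transposition $(12)$. By multilinearity and the
inequality $\delta\leq\nu+1$, the sum of such a pair has the form
$$\frac{h(z_1,z_2)-h(z_2,z_1)}{z_1-z_2},$$
where $h$ is holomorphic in its two arguments and in $f$. This is bounded.
Hence $\Phi$ is regular on $M$. As in the proof of Theorem \ref{sections}, it
extends to $\tX$ and descends to $X$.
\smallskip

\noindent$\bullet$ \emph{Vanishing on the boundary.} Let $e\leq l\leq d/2$,
and let $t$ be a local equation of $\tD_l$ at a general point. The tail has a
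coordinate $(z-z_0)/t$. Thus $l$ of the poles are $z_0+O(t)$, and their
residues are $O(t)$. Suppose that exactly $s$ of these $l$ indices lie outside
$J$, so that $0\leq s\leq e$. The corresponding term of $\Phi$ vanishes to
order at least $(l-s)(\delta+\nu s)$. This function of $s$ is concave. Its
value at $s=e$ is $\nu d(l-e)/2$, and its value at $s=0$ is larger by
$\nu e(d-2l)/2\geq0$. Hence $\Phi$ vanishes to order at least $\nu d(l-e)/2$
along $\Delta_l$, and it defines an effective divisor of class
$\frac\nu2Z_e$.

When $l=e$, exactly one term survives at $t=0$, the one for which $J$ consists
of the poles on $C_0$. It is non-zero, because $C_0$ is a general curve of
degree $d-e\leq\min(k,m)$ and $z_0$ is a general point. So $\Phi$ does not
vanish identically on $\Delta_e$.
\end{proof}

\begin{theorem}\label{divisorial}
Let $k,m\geq d$, and let $D=\xi\Theta+\xi'\Theta'+\sum c_l\Delta_l$ be any
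effective class. For $1\leq e\leq d/2$, put
$$c_e^+=\min\Big(e\xi,\ e\xi',\ \min_{1\leq l\leq e}\frac{e}{l}\,c_l,\
\min_{e\leq l\leq d/2}\frac{d-e}{d-l}\,c_l\Big).$$
\begin{enumerate}
\item Every effective $\mathbb{Q}$-divisor of class $D$ contains $\Delta_e$
with multiplicity at least $c_e-c_e^+$.
\item If $d-2e\leq4$, this bound is attained. In particular,
$\Delta_e\subset\BB(D)$ if and only if $c_e>c_e^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Remove the boundary components from an effective divisor of class $D$. What
remains has coefficients $\xi,\xi'$ and $\bar c_l\leq c_l$, and Lemma
\ref{curves} applies to it. We get
$\bar c_e\leq e\bar c_1\leq e\min(\xi,\xi')$ and
$\bar c_e/e\leq\bar c_l/l$ for $l\leq e$. Using $\bar c_l=\bar c_{d-l}$, we
also get $\bar c_e/(d-e)\leq\bar c_l/(d-l)$ for $l\geq e$. Hence
$\bar c_e\leq c_e^+$, which is (1).

By the definition of $c_e^+$, the class
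$$D-\frac{c_e^+}{e(d-e)}\,Z_e$$
is a non-negative combination of $\Theta,\Theta'$ and the $\Delta_l$, in which
$\Delta_e$ has coefficient $c_e-c_e^+$. Part (2) now follows from Lemmas
\ref{curves} and \ref{residues}.
\end{proof}

\begin{corollary}
Let $d\leq6$ and $k,m>d$. The divisorial components of $\BB(D)$ are exactly
the $\Delta_e$ with $c_e>c_e^+$. The movable cone of $X$ is defined by
$$0\leq c_1\leq\min(\xi,\xi'),\qquad
\frac{d-l}{d-l+1}\,c_{l-1}\leq c_l\leq\frac{l}{l-1}\,c_{l-1}
\quad(2\leq l\leq d/2).$$
For $d=4$ and $d=5$, it is the simplicial cone spanned by $\Theta,\Theta',L$
and $Z_1$.
\end{corollary}

\begin{proof}
Every $e\geq1$ satisfies $d-2e\leq4$, so Theorem \ref{divisorial} applies to
all boundary divisors. It remains to exclude other divisors. Outside the
boundary, $\BB(D)\subset\BB(\Theta)\cup\BB(\Theta')$. A map with smooth domain
in $\BB(\Theta)$ has $H^1(S)\neq0$. This means that the $n$ given sections of
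the quotient bundle fail to span its $(m+d)$-dimensional space of sections,
which is a condition of codimension at least $k-d+1\geq2$. The same argument
applies to $\Theta'$. The displayed inequalities say that $D$ is effective and
that $c_e=c_e^+$ for all $e$.
\end{proof}

\end{document}
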